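\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A_2}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The gap in the $A_2$ condition]{The Sharp Gap Between the $A_2$ Condition and the Two Weight Inequality for Cauchy and Riesz Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma$ and $\omega$ be measures on $\R^d$ without common atoms, with $\sigma$ carried by $n$ points. We determine how far the norm of the Riesz transform of order $s$, from $L^2(\sigma)$ to $L^2(\omega)$, can exceed the Poisson $A_2$ constant of the pair. The largest ratio is comparable to
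\[
\sqrt{\log n\,\log\log n}\quad (0<s<d),\qquad\qquad \sqrt{\log n}\quad (s\ge d).
\]
In particular, the first order is sharp for weighted Cauchy matrices with complex nodes, and the second for real nodes. The first upper bound holds for every antisymmetric Calder\'on--Zygmund kernel. The matching example is built from a random walk for the ratio of the two measures.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We find the exact order by which the $A_2$ condition can fail to control the Cauchy and Riesz transforms between two weights, one of which has $n$ atoms. The answer in the plane is not the same as the answer on the line.

A \emph{weight} is a locally finite positive Borel measure on $\R^d$. For $s>0$ put
\[
R_s(f\sigma)(x)\equiv\int\frac{x-y}{|x-y|^{s+1}}\,f(y)\,d\sigma(y),
\]
and let $\mathcal N=\mathcal N(\sigma,\omega)$ be the best constant in
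\begin{equation}\label{e.norm}
\|R_s(f\sigma)\|_{L^2(\omega)}\le \mathcal N\,\|f\|_{L^2(\sigma)} .
\end{equation}
When $s=1$ this is the Hilbert transform if $d=1$, and the conjugate of the Cauchy transform if $d=2$. Let $\A=\A(\sigma,\omega)$ be the least constant such that for all balls $B(c,r)$
\begin{equation}\label{e.A2}
\sigma(B(c,r))\int\frac{d\omega(x)}{(r+|x-c|)^{2s}}\le\A^2 ,
\end{equation}
and such that the \emph{dual} inequality, with $\sigma$ and $\omega$ exchanged, also holds. A decomposition into annuli shows that $\A^2$ is comparable to the usual supremum of a product of two Poisson integrals. For $s\le d$ the $A_2$ condition is known to be necessary for \eqref{e.norm}, see \cite{LSU,SSU}. We will not use this.

Nazarov \cite{N} showed that the condition is not sufficient for the Hilbert transform, which disproved Sarason's conjecture on Toeplitz products. Nikolski and Treil \cite{NT} used the same phenomenon to show that linear resolvent growth does not make a rank one perturbation of a unitary operator similar to a normal one. Lacey, Sawyer and Uriarte-Tuero \cite[\S10]{LSU} gave an explicit example, a Cantor measure paired with point masses in its gaps. A characterization of \eqref{e.norm} is obtained by adding testing conditions, see \cite{LSSU,La,H2} for the Hilbert transform and the recent preprint \cite{Riesz} for the Riesz transform. These conditions contain the operator itself, and they leave open the size of the gap between $\A$ and $\mathcal N$.

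How large can this gap be? We measure it against the number of atoms.

\begin{definition}
Let $\Gamma_{s,d}(n)$ be the supremum of $\mathcal N(\sigma,\omega)/\A(\sigma,\omega)$ over all weights on $\R^d$ with $0<\A<\infty$ such that $\sigma$ is carried by at most $n$ points, none of which is an atom of $\omega$.
\end{definition}

The closest earlier results concern a single measure. Solving a problem of Macintyre and Fuchs, Anderson and Eiderman \cite{AE} proved that the set where $|\sum_{k\le n}(z-z_k)^{-1}|>t$ has one dimensional Hausdorff content at most $Cnt^{-1}\sqrt{\log n}$, and that this is sharp. Eiderman, Nazarov and Volberg \cite{ENV} extended such estimates to Riesz kernels, using a bound for the norm of $R_s$ on $L^2(\mu)$ in terms of a Wolff potential. Truncating the Cantor example above also produces the factor $\sqrt{\log n}$. This evidence points to $\Gamma_{s,d}(n)\approx\sqrt{\log n}$, which turns out to be correct only for $s\ge d$.

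\begin{theorem}\label{t.main}
For $n\ge4$, with constants depending only on $s$ and $d$,
\[
\Gamma_{s,d}(n)\approx
\begin{cases}
\sqrt{\log n\,\log\log n}, & 0<s<d,\\
\sqrt{\log n}, & s\ge d.
\end{cases}
\]
The lower bounds are attained with $f\equiv1$ in \eqref{e.norm}, by weights which together have at most $n$ atoms.
\end{theorem}

For $s=1$ and $d\le2$ this is a statement about the Cauchy matrices
\[
\Bigl[\frac{\alpha_i\beta_j}{x_i-y_j}\Bigr]_{i\le m,\ j\le n},\qquad
\omega=\sum_i|\alpha_i|^2\delta_{x_i},\quad \sigma=\sum_j|\beta_j|^2\delta_{y_j}.
\]
The norm is at most $C\A\sqrt{\log n}$ for real nodes and at most $C\A\sqrt{\log n\log\log n}$ for complex nodes. Neither estimate can be improved. We have not seen the order of $\Gamma_{s,d}$ posed as a formal conjecture, and we know of no earlier determination of it for any $s$ and $d$.

The first upper bound uses little about the kernel. Suppose that for some $0<\delta\le1$,
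\begin{equation}\label{e.K}
\begin{gathered}
K(x,y)=-K(y,x),\qquad |K(x,y)|\le|x-y|^{-s},\\
|K(x,y)-K(x',y)|\le\frac{|x-x'|^\delta}{|x-y|^{s+\delta}}\quad\text{if } |x-x'|\le\tfrac12|x-y| .
\end{gathered}
\end{equation}
Write $T(f\sigma)(x)=\int K(x,y)f(y)\,d\sigma(y)$, and set $L\equiv3+\log_2n$ for the rest of the paper.

\begin{theorem}\label{t.general}
Assume \eqref{e.K}. If $\sigma$ is carried by at most $n$ points, none of them an atom of $\omega$, then
\[
\|T(f\sigma)\|_{L^2(\omega)}\le C_{s,d,\delta}\,\A\sqrt{L\log L}\;\|f\|_{L^2(\sigma)} .
\]
\end{theorem}

We use the random grids of Nazarov, Treil and Volberg \cite{NTV2}, and the testing theorem for positive dyadic operators. The operator splits into two paraproducts, of norm $O(\A\sqrt L)$, and a third form which would vanish by antisymmetry if the two weights were equal. There are two new steps. (1) The third form is controlled by the Hellinger distance between the two weights on each cube. This quantity telescopes, as in Kakutani's theorem on product measures \cite{K}, and each of $\log L$ dyadic values of the ratio $\sigma/\omega$ then makes a bounded contribution. (2) In \S\ref{s.example} we construct weights for which all of these contributions occur, with the same sign.

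Implied constants depend only on $s$, $d$ and $\delta$.

\section{Grids, Martingale Differences, Embedding Theorems}\label{s.grids}

In proving the upper bounds we may assume, by monotone convergence, that $\omega$ has compact support at a positive distance from the atoms of $\sigma$. This assumption is in force through \S\ref{s.remain}.

A \emph{dyadic grid} $\mathcal D$ is a family of half-open cubes, with side lengths $\ell(Q)\in\{\ell_02^k:k\in\mathbb Z\}$, such that the cubes of each size partition $\R^d$ and each cube is the union of $2^d$ children. Let $\ch^j(Q)$ be the set of subcubes of $Q$ in $\mathcal D$ of side $2^{-j}\ell(Q)$. We write $\E^\sigma_Qf$ for the $\sigma$-average of $f$ on $Q$, taken to be zero if $\sigma(Q)=0$, and
\[
\Delta^\sigma_Qf\equiv\sum_{P\in\ch^1(Q)}(\E^\sigma_Pf-\E^\sigma_Qf)\mathbf 1_P .
\]
These functions are orthogonal, have $\sigma$-integral zero, and satisfy
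\begin{equation}\label{e.mart}
(f-\E_Q^\sigma f)\mathbf 1_Q=\sum_{P\subset Q}\Delta_P^\sigma f,\qquad
\sum_{P\in\mathcal D}\|\Delta^\sigma_Pf\|_{L^2(\sigma)}^2\le\|f\|^2_{L^2(\sigma)} .
\end{equation}

Set
\[
h(Q)\equiv\sqrt{\sigma(Q)\omega(Q)},\qquad a(Q)\equiv\frac{h(Q)}{\ell(Q)^s}.
\]
Then $a(Q)\lesssim\A$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e.super}
\sum_ih(Q_i)\le h(Q)\qquad\text{for disjoint cubes } Q_i\subset Q .
\end{equation}
Call $Q$ \emph{shared} if $h(Q)>0$. A cube has only finitely many shared subcubes, and \emph{a family of disjoint shared cubes has at most $n$ members}. This is the only way in which $n$ enters. It is symmetric in the two weights, so each estimate below comes with its dual.

We quote two standard facts. The first is the dyadic Carleson embedding theorem.

\begin{theorem}\label{t.carleson}
If $c_Q\ge0$ and $\sum_{Q\subset R}c_Q\le C\sigma(R)$ for all $R\in\mathcal D$, then $\sum_Qc_Q|\E^\sigma_Qf|^2\le4C\|f\|_{L^2(\sigma)}^2$.
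\end{theorem}

The second is the bilinear embedding theorem of Nazarov, Treil and Volberg \cite{NTV1}. Short proofs for general measures are in \cite{Tr,H1}.

\begin{theorem}\label{t.bilinear}
Let $\lambda_Q\ge0$ be indexed by the shared cubes. Suppose that
\begin{equation}\label{e.test}
\sum_{Q\subset R}\lambda_Q\,\E^\omega_Qg\le\mathcal T\,\sigma(R)^{1/2}\|g\|_{L^2(\omega)},\qquad R\in\mathcal D,\ g\ge0,
\end{equation}
and that the dual inequality holds. Then for $f,g\ge0$,
\[
\sum_Q\lambda_Q\,\E^\sigma_Qf\,\E_Q^\omega g\lesssim\mathcal T\,\|f\|_{L^2(\sigma)}\|g\|_{L^2(\omega)} .
\]
\end{theorem}

\section{Stopping Cubes and the Carleson Measure Estimate}

The number of generations containing a shared cube is not bounded in terms of $n$. We count instead the number of times that the mass of $\sigma$ is halved.

\begin{definition}\label{d.halving}
Let $R$ be shared. Put $\mathcal F_0=\{R\}$, and let $\mathcal F_{j+1}$ consist of the maximal shared cubes $F'\subset F$ with $\sigma(F')\le\frac12\sigma(F)$, for $F\in\mathcal F_j$. Set $\mathcal F=\bigcup_j\mathcal F_j$. The \emph{corona} $\mathcal C(F)$ is the set of shared cubes $Q$ for which $F$ is the smallest member of $\mathcal F$ containing $Q$, and
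\[
\Phi_F\equiv\sum_{Q\in\mathcal C(F)}\frac{\sigma(Q)}{\ell(Q)^s}\mathbf 1_Q .
\]
\end{definition}

\begin{lemma}\label{l.halving}
We have
\begin{gather}
\sum_{F\in\mathcal F}\sigma(F)\le L\,\sigma(R),\label{e.packF}\\
\|\Phi_F\|_{L^2(\omega)}^2\lesssim\A^2\,\sigma(F),\qquad F\in\mathcal F,\label{e.Phi}\\
\sum_{Q\subset R}a(Q)^2\sigma(Q)\lesssim\A^2L\,\sigma(R).\label{e.carl}
\end{gather}
\end{lemma}

\begin{proof}
The cubes of $\mathcal F_j$ are disjoint, there are at most $n$ of them, and each has $\sigma$-measure at most $2^{-j}\sigma(R)$. Since $\sum_{j\ge0}\min\{1,n2^{-j}\}\le L$, we get \eqref{e.packF}.

Each cube of $\mathcal C(F)$ carries more than half of $\sigma(F)$. So any two of them meet, and $\mathcal C(F)$ is a finite chain. Let $Q_*$ be its smallest cube, with center $c$, and let $r=\sqrt d\,\ell(Q_*)$. If $x\in Q\in\mathcal C(F)$, then $r+|x-c|\le2\sqrt d\,\ell(Q)$. Summing a geometric series gives
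\[
\Phi_F(x)\lesssim\frac{\sigma(F)}{(r+|x-c|)^s}.
\]
As $\sigma(F)\le2\sigma(B(c,r))$, the estimate \eqref{e.Phi} follows from \eqref{e.A2}. Finally,
\[
\sum_{Q\in\mathcal C(F)}a(Q)^2\sigma(Q)=\int\sum_{Q\in\mathcal C(F)}\frac{\sigma(Q)^2}{\ell(Q)^{2s}}\mathbf 1_Q\,d\omega\le\|\Phi_F\|^2_{L^2(\omega)},
\]
so \eqref{e.carl} follows from the other two estimates.
\end{proof}

\section{Main Decomposition}\label{s.main}

We begin the proof of Theorem \ref{t.general}. Fix a Lipschitz function $\psi\ge0$, supported in $[\frac18,\frac12]$, with $\sum_k\psi(2^{-k}t)=1$ for $t>0$. Put
\[
p_k(u)\equiv\prod_{i=1}^d(1-2^{-k}|u_i|)_+,\qquad
K_k(x,y)\equiv\frac{\psi(2^{-k}|x-y|)}{p_k(x-y)}\,K(x,y),
\]
with $K_k=0$ where $\psi(2^{-k}|x-y|)=0$. Elsewhere $p_k\ge2^{-d}$. Hence $K_k$ is antisymmetric, and for all $x,x',y$,
\begin{equation}\label{e.Kk}
|K_k(x,y)|\lesssim2^{-ks},\qquad|K_k(x,y)-K_k(x',y)|\lesssim2^{-ks}(2^{-k}|x-x'|)^\delta .
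\end{equation}

There are integers $k_0\le k_1$ such that $K_k$ vanishes on $\operatorname{supp}\omega\times\operatorname{supp}\sigma$ unless $k_0\le k\le k_1$. Let $\mathcal D$ be the standard dyadic grid, translated by a uniformly distributed vector in $[0,2^{k_1})^d$. For $k\le k_1$, the probability that $x$ and $y$ lie in the same cube of side $2^k$ is $p_k(x-y)$. Write $K_Q=K_k$ if $\ell(Q)=2^k$. Then $\int T(f\sigma)g\,d\omega$ is the expected value of
\begin{equation}\label{e.B}
B\equiv\sum_Q\int_Q\int_QK_Q(x,y)f(y)g(x)\,d\sigma(y)\,d\omega(x),
\end{equation}
the sum being over the shared cubes with $2^{k_0}\le\ell(Q)\le2^{k_1}$. We estimate $B$ for a fixed grid. In the term indexed by $Q$, write
\[
f(y)g(x)=(f(y)-\E^\sigma_Qf)\,g(x)+\E_Q^\sigma f\,(g(x)-\E_Q^\omega g)+\E_Q^\sigma f\,\E_Q^\omega g .
\]
This gives $B=B_1+B_2+B_3$. Theorem \ref{t.general} follows from
\begin{align}
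|B_1|+|B_2|&\lesssim\A\sqrt L\,\|f\|_{L^2(\sigma)}\|g\|_{L^2(\omega)},\label{e.B12}\\
|B_3|&\lesssim\A\sqrt{L\log L}\,\|f\|_{L^2(\sigma)}\|g\|_{L^2(\omega)}.\label{e.B3}
\end{align}

\subsection{The Paraproducts $B_1$ and $B_2$}

Let $D_j(Q)^2=\sum_{P\in\ch^j(Q)}\|\Delta_P^\sigma f\|^2_{L^2(\sigma)}$. On a cube $P\in\ch^j(Q)$, the oscillation of $K_Q(x,\cdot)$ is $\lesssim2^{-j\delta}\ell(Q)^{-s}$, and $\Delta^\sigma_Pf$ has integral zero. By \eqref{e.mart} and Cauchy--Schwarz,
\[
\Bigl|\int_QK_Q(x,y)(f(y)-\E^\sigma_Qf)\,d\sigma(y)\Bigr|\lesssim\frac{\sigma(Q)^{1/2}}{\ell(Q)^s}\sum_{j\ge0}2^{-j\delta}D_j(Q).
\]
For each $j$ we have $\sum_QD_j(Q)^2\le\|f\|_{L^2(\sigma)}^2$. Therefore
\begin{align*}
|B_1|&\lesssim\sum_{j\ge0}2^{-j\delta}\sum_QD_j(Q)\,a(Q)\,\omega(Q)^{1/2}\,\E^\omega_Q|g|\\
&\lesssim\|f\|_{L^2(\sigma)}\Bigl[\sum_Qa(Q)^2\omega(Q)(\E_Q^\omega|g|)^2\Bigr]^{1/2}.
\end{align*}
By the dual of \eqref{e.carl} and Theorem \ref{t.carleson}, the last factor is $\lesssim\A\sqrt L\|g\|_{L^2(\omega)}$. The dual argument bounds $B_2$, and \eqref{e.B12} is proved.

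\subsection{The Term $B_3$ and the Hellinger Distance}

For $j\ge1$ let
\[
b_j(Q)\equiv\frac1j\Bigl(h(Q)-\sum_{P\in\ch^j(Q)}h(P)\Bigr).
\]
Fix a cube $R$. By \eqref{e.super} the sequence $h_k=\sum_{P\in\ch^k(R)}h(P)$ is nonincreasing, so $\sum_{k\ge0}(h_k-h_{k+j})\le jh_0$. Thus each $b=b_j$ satisfies
\begin{equation}\label{e.b}
b\ge0,\qquad\sum_{Q\subset R}b(Q)\le h(R)\quad\text{for all }R\in\mathcal D .
\end{equation}

Let $\sigma_Q$ and $\omega_Q$ be the restrictions of the weights to a shared cube $Q$, normalized to have mass one. Put $\varphi(x)=\int K_Q(x,y)\,d\sigma_Q(y)$. Antisymmetry gives $\int\varphi\,d\sigma_Q=0$. Let $\varphi_j$ be the function equal on each $P\in\ch^j(Q)$ to the value of $\varphi$ at the center of $P$. Then $\varphi_0$ is constant, $\varphi_j\to\varphi$ uniformly on $Q$, and $|\varphi_j-\varphi_{j-1}|\lesssim2^{-j\delta}\ell(Q)^{-s}$ by \eqref{e.Kk}. Hence
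\[
\Bigl|\int\varphi\,d\omega_Q\Bigr|=\Bigl|\int\varphi\,d(\omega_Q-\sigma_Q)\Bigr|
\lesssim\ell(Q)^{-s}\sum_{j\ge1}2^{-j\delta}\sum_{P\in\ch^j(Q)}|\omega_Q(P)-\sigma_Q(P)| .
\]
By Cauchy--Schwarz, the square of the inner sum is at most
\[
4\sum_{P\in\ch^j(Q)}\bigl(\sqrt{\omega_Q(P)}-\sqrt{\sigma_Q(P)}\bigr)^2=\frac{8j\,b_j(Q)}{h(Q)} .
\]
Multiplying by $\sigma(Q)\omega(Q)$, we obtain
\begin{equation}\label{e.B3pos}
|B_3|\lesssim\sum_{j\ge1}\sqrt j\,2^{-j\delta}\sum_Qa(Q)\sqrt{h(Q)b_j(Q)}\;\E^\sigma_Q|f|\,\E_Q^\omega|g| .
\end{equation}

\section{The Positive Forms}\label{s.positive}

The next Proposition will be used both for \eqref{e.B3pos} and for the case $s\ge d$. Its proof runs two families of stopping cubes in parallel, as in \cite{H1}.

\begin{proposition}\label{p.positive}
Let $0\le\lambda_Q\le\sigma(Q)\omega(Q)/\ell(Q)^s$, and let $\Lambda\ge1$. Suppose that for each shared cube $F$, and each family $\mathcal E$ of shared cubes contained in $F$,
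\begin{equation}\label{e.local}
\sum_{Q\in\mathcal E}\lambda_Q\le\Lambda\,\omega(F)^{1/2}\Bigl[\A^2\sigma(F)+\sum_{Q\in\mathcal E}a(Q)^2\sigma(Q)\Bigr]^{1/2},
\end{equation}
and that the dual inequality holds. Then for $f,g\ge0$,
\[
\sum_Q\lambda_Q\,\E^\sigma_Qf\,\E^\omega_Qg\lesssim\Lambda\A\sqrt L\,\|f\|_{L^2(\sigma)}\|g\|_{L^2(\omega)} .
\]
\end{proposition}

\begin{proof}
By Theorem \ref{t.bilinear} and symmetry, it suffices to verify \eqref{e.test} for a shared cube $R$, with $\mathcal T\lesssim\Lambda\A\sqrt L$. Take $\mathcal F$ from Definition \ref{d.halving}. Let $\mathcal G$ be the principal cubes of $g$: we have $R\in\mathcal G$, and with each $G$, the family $\mathcal G$ contains the maximal shared cubes $G'\subset G$ such that $\E^\omega_{G'}g>2\E_G^\omega g$. These cover at most half of $\omega(G)$, so Theorem \ref{t.carleson} gives
\begin{equation}\label{e.G}
\sum_{G\in\mathcal G}(\E^\omega_Gg)^2\omega(G)\lesssim\|g\|_{L^2(\omega)}^2 .
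\end{equation}
For shared $Q\subset R$, let $F(Q)$ and $G(Q)$ be the smallest members of $\mathcal F$ and $\mathcal G$ that contain $Q$. These two cubes are nested, and $\E^\omega_Qg\le2\E^\omega_{G(Q)}g$.

\emph{The cubes with $F(Q)\subset G(Q)$.} For $G\in\mathcal G$, let $\mathcal M(G)$ be the maximal cubes among those $F\in\mathcal F$ with $G(F)=G$. They are disjoint subcubes of $G$. For $F\in\mathcal M(G)$, let $\mathcal E(F)$ consist of the shared $Q\subset F$ with $G(Q)=G$. The families $\mathcal E(F)$ are pairwise disjoint. They contain all the cubes under consideration, since for these $G(F(Q))=G(Q)$. Apply \eqref{e.local} to each $\mathcal E(F)$, and then Cauchy--Schwarz. The contribution to the left side of \eqref{e.test} is at most
\[
2\Lambda\Bigl[\sum_{G\in\mathcal G}(\E_G^\omega g)^2\sum_{F\in\mathcal M(G)}\omega(F)\Bigr]^{1/2}
\Bigl[\A^2\sum_{F\in\mathcal F}\sigma(F)+\sum_{Q\subset R}a(Q)^2\sigma(Q)\Bigr]^{1/2}.
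\]
This has the required bound by \eqref{e.G}, \eqref{e.packF} and \eqref{e.carl}.

\emph{The cubes with $G(Q)\subsetneq F(Q)$.} Here $G(Q)\in\mathcal C(F(Q))$. Define $g_F\ge0$ by
\[
g_F^2\equiv\sum_{G\in\mathcal G\cap\mathcal C(F)}(\E_G^\omega g)^2\mathbf 1_G .
\]
Then $\E_Q^\omega g\le2g_{F(Q)}$ on $Q$, and $\sum_F\|g_F\|_{L^2(\omega)}^2\lesssim\|g\|^2_{L^2(\omega)}$ by \eqref{e.G}. Using the upper bound on $\lambda_Q$ and then \eqref{e.Phi}, we see that the contribution is at most
\[
2\sum_{F\in\mathcal F}\int\Phi_F\,g_F\,d\omega\lesssim\A\Bigl[\sum_{F\in\mathcal F}\sigma(F)\Bigr]^{1/2}\|g\|_{L^2(\omega)} .
\]
An appeal to \eqref{e.packF} completes the proof.
\end{proof}

The iterated logarithm enters in the following Lemma.

\begin{lemma}\label{l.loglog}
If $b$ satisfies \eqref{e.b}, then $\lambda_Q=a(Q)\sqrt{h(Q)b(Q)}$ satisfies the hypotheses of Proposition \ref{p.positive} with $\Lambda\lesssim\sqrt{\log L}$.
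\end{lemma}

\begin{proof}
The upper bound on $\lambda_Q$ holds because $b(Q)\le h(Q)$. By symmetry we need only prove \eqref{e.local}. For shared $Q\subset F$ set
\[
\rho(Q)\equiv\frac{\sigma(Q)}{\omega(Q)}\cdot\frac{\omega(F)}{\sigma(F)},
\]
so that
\begin{equation}\label{e.rho}
h(Q)=\rho(Q)^{1/2}\,\frac{h(F)}{\omega(F)}\,\omega(Q)=\rho(Q)^{-1/2}\,\frac{\omega(F)}{h(F)}\,\sigma(Q).
\end{equation}
Apply \eqref{e.b} to the maximal cubes with $\rho\le t$, and use the first equality in \eqref{e.rho}. This gives
\begin{equation}\label{e.level}
\sum_{Q\subset F:\ \rho(Q)\le t}b(Q)\le\sqrt t\,h(F),\qquad t>0 .
\end{equation}

Consider first the cubes with $\rho\le1/L$. By \eqref{e.rho} and the dual of \eqref{e.carl},
\[
\sum_{\rho(Q)\le1/L}a(Q)^2h(Q)\le\frac{h(F)}{\sqrt L\,\omega(F)}\sum_{Q\subset F}a(Q)^2\omega(Q)\lesssim\A^2\sqrt L\,h(F).
\]
Together with \eqref{e.level} for $t=1/L$ and Cauchy--Schwarz, this shows that the sum of their coefficients $\lambda_Q$ is $\lesssim\A h(F)$.

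For the other cubes of $\mathcal E$, the second equality in \eqref{e.rho} and Cauchy--Schwarz bound the sum of the $\lambda_Q$ by
\[
\Bigl[\sum_{Q\in\mathcal E}a(Q)^2\sigma(Q)\Bigr]^{1/2}\Bigl[\frac{\omega(F)}{h(F)}\sum_{\rho(Q)>1/L}\rho(Q)^{-1/2}b(Q)\Bigr]^{1/2}.
\]
In the last sum, the cubes with $\rho>1$ contribute at most $h(F)$. By \eqref{e.level}, those with $2^{-m-1}<\rho\le2^{-m}$ contribute at most $\sqrt2\,h(F)$, and only $0\le m\le\log_2L$ occur. So the second bracket is $\lesssim\omega(F)\log L$.
\end{proof}

Apply Lemma \ref{l.loglog} and Proposition \ref{p.positive} for each $j$ in \eqref{e.B3pos}. This proves \eqref{e.B3}, and with it Theorem \ref{t.general}. Each component of the Riesz kernel is a constant multiple of a kernel satisfying \eqref{e.K}, so we also have the first upper bound in Theorem \ref{t.main}.

\section{The Remaining Upper Bounds}\label{s.remain}

When $s\ge d$, a packing condition takes the place of Lemma \ref{l.loglog}. The grouping of cubes by the size of $a(Q)$ is a device of Lacey, Petermichl and Reguera \cite{LPR}.

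\begin{lemma}\label{l.sparse}
Let $\mathcal S\subset\mathcal D$ satisfy $\sum_{Q\in\mathcal S,\,Q\subset S}\ell(Q)^s\lesssim\ell(S)^s$ for all $S\in\mathcal S$. Then
\[
\sum_{Q\in\mathcal S}\frac1{\ell(Q)^s}\int_Q|f|\,d\sigma\int_Q|g|\,d\omega\lesssim\A\sqrt L\,\|f\|_{L^2(\sigma)}\|g\|_{L^2(\omega)} .
\]
\end{lemma}

\begin{proof}
Take $\lambda_Q=\sigma(Q)\omega(Q)/\ell(Q)^s=a(Q)^2\ell(Q)^s$ for $Q\in\mathcal S$, and $\lambda_Q=0$ otherwise. Fix $F$ and $t>0$. Consider the cubes $Q\in\mathcal S$ contained in $F$ with $t/2<a(Q)\le t$, and let $S_i$ be the maximal ones. By \eqref{e.super}, the sum of $\lambda_Q$ over these cubes is
\[
\lesssim t^2\sum_i\ell(S_i)^s\le2t\sum_ih(S_i)\le2t\,h(F).
\]
Summing over the powers of two $t\lesssim\A$ gives $\sum_{Q\subset F}\lambda_Q\lesssim\A h(F)$. So Proposition \ref{p.positive} applies with $\Lambda\lesssim1$.
\end{proof}

If $s>d$, the family $\mathcal S=\mathcal D$ satisfies the hypothesis. By \eqref{e.B} and \eqref{e.Kk}, we get $\mathcal N\lesssim\A\sqrt L$.

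If $s=d$, then $R_d$ is a classical Calder\'on--Zygmund operator, and we use sparse domination in the following form \cite{Le}. For each bounded, compactly supported function $v$, there are $3^d$ dyadic grids, and a family $\mathcal S_j$ in each of them satisfying the hypothesis of Lemma \ref{l.sparse} with $s=d$, such that
\[
|R_d(v\,dx)|\lesssim\sum_j\sum_{Q\in\mathcal S_j}\frac{\mathbf 1_Q}{|Q|}\int_Q|v|\,dx\qquad\text{almost everywhere.}
\]
Let $\Delta$ be the distance between the supports of the two weights, and let $\phi$ be a smooth probability density supported in $B(0,\eta)$, with $\eta<\Delta/4$. Take $v=(f\sigma)*\phi$ and integrate against $(|g|\omega)*\phi$. The right side becomes an average of sums as in Lemma \ref{l.sparse}, with $f\sigma$ and $g\omega$ translated by vectors of length at most $\eta$.

These translations multiply $\A$ by at most $2^s$. Indeed, if one weight charges $B(c,r)$, then $r+|x-c|\ge\Delta$ on the support of the other, while the relative displacement is at most $\Delta/2$. Apply Lemma \ref{l.sparse} and let $\eta\to0$. Again $\mathcal N\lesssim\A\sqrt L$, and the upper bounds in Theorem \ref{t.main} are proved.

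\section{The Examples}\label{s.example}

We (1) describe a class of pairs for which the $A_2$ condition is easy to check, (2) show that a pair in this class can be repeated at a cost in atoms governed by its entropy, and (3) construct, for $s<d$, a pair for which $\|R_s\sigma\|_{L^2(\omega)}^2$ is much larger than the entropy of $\sigma$.

\subsection{The $A_2$ Condition}

Let $\sigma$ and $\omega$ be carried by disjoint finite sets, whose points are the leaves of a finite rooted tree. We identify a vertex with the set of leaves below it.

\begin{definition}
The pair is \emph{$\kappa$-admissible} if each inner vertex $Q$ has a number $\ell(Q)>0$ such that
\begin{enumerate}
\item leaves below different children of $Q$ are more than $\kappa\ell(Q)$ apart;
\item $\sigma(Q)\omega(Q)<2\ell(Q)^{2s}$;
\item $\sigma(P)<\frac34\sigma(Q)$ and $\omega(P)<\frac34\omega(Q)$ for each child $P$ of $Q$.
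\end{enumerate}
\end{definition}

\begin{lemma}\label{l.adm}
A $\kappa$-admissible pair has $\A\lesssim\kappa^{-s}$.
\end{lemma}

\begin{proof}
Let $B(c,r)$ contain an atom $y$ of $\sigma$. Let $Q_0$ be the lowest vertex containing all the atoms of $\sigma$ in this ball, and let $Q_1,Q_2,\dots$ be its successive ancestors. For $x\in Q_j\setminus Q_{j-1}$ we have $r+|x-c|\ge|x-y|>\kappa\ell(Q_j)$. If $Q_0$ is a leaf, then $\omega(Q_0)=0$ and we omit the term $j=0$ below. Otherwise the ball meets two children of $Q_0$, so $2r>\kappa\ell(Q_0)$. The left side of \eqref{e.A2} is therefore at most
\[
\sum_{j\ge0}\frac{\sigma(Q_0)\omega(Q_j)}{(\kappa\ell(Q_j)/2)^{2s}}\le2\Bigl(\frac2\kappa\Bigr)^{2s}\sum_{j\ge0}\Bigl(\frac34\Bigr)^j .
\]
The definition is symmetric, so the dual inequality holds too.
\end{proof}

\subsection{Repeating a Pair of Weights}

\begin{lemma}\label{l.repeat}
Let $(\sigma_0,\omega_0)$ be $\kappa$-admissible, with $m_0$ atoms in all, and let $\sigma_0$ be a probability measure. Put
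\[
H\equiv\sum_y\sigma_0\{y\}\log\frac1{\sigma_0\{y\}},\qquad E\equiv\|R_s\sigma_0\|^2_{L^2(\omega_0)} .
\]
For each integer $D\ge1$ there is a $\kappa$-admissible pair $(\sigma,\omega)$ with at most $Dm_0e^{2DH}$ atoms, such that $\sigma$ is a probability measure and $\|R_s\sigma\|^2_{L^2(\omega)}\ge DE/4$.
\end{lemma}

\begin{proof}
We may assume $E>0$. Suppose that $(\sigma,\omega)$ is $\kappa$-admissible and that $\sigma$ has an atom of mass $m$ at $p$. Replace this atom by the image of the pair $(m\sigma_0,\,m^{-1}\varepsilon^{2s}\omega_0)$ under $x\mapsto p+\varepsilon x$. Attach the tree of $(\sigma_0,\omega_0)$ at the leaf $p$, with its numbers $\ell(Q)$ multiplied by $\varepsilon$. Conditions (1)--(3) hold in the attached tree by scaling. They persist at the old inner vertices for small $\varepsilon$, since they are strict inequalities.

At a new atom $p+\varepsilon x$ of $\omega$, we have $R_s\sigma=m\varepsilon^{-s}R_s\sigma_0(x)+O(1)$ as $\varepsilon\to0$. At the old atoms of $\omega$, the change in $R_s\sigma$ tends to zero. So the replacement increases $\|R_s\sigma\|_{L^2(\omega)}^2$ by $mE+o(1)$. Choose $\varepsilon$ so that the increase is at least $mE/2$.

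Take $(\sigma_0,\omega_0)$ as round $1$. For $1\le j<D$, in round $j+1$ replace, one at a time, those atoms of $\sigma$ created in round $j$ whose mass is at least $e^{-2DH}$. There are at most $e^{2DH}$ of them, which gives the bound on the number of atoms. They correspond to all the sequences $(y_1,\dots,y_j)$ with $\prod_i\sigma_0\{y_i\}\ge e^{-2DH}$. By Markov's inequality, applied to $\sum_i\log(1/\sigma_0\{y_i\})$, their total mass is at least $1-jH/(2DH)\ge\frac12$. So each round contributes at least $E/4$.
\end{proof}

Apply the Lemma to $\sigma_0=\frac12(\delta_0+\delta_{e_1})$ and $\omega_0=\frac12(\delta_{2e_1}+\delta_{3e_1})$. The tree consists of a root, with $\ell=1$, and four leaves. With $D\approx\log n$, Lemmas \ref{l.adm} and \ref{l.repeat} give $\Gamma_{s,d}(n)\gtrsim\sqrt{\log n}$ for every $s$. This proves Theorem \ref{t.main} for $s\ge d$. The pair obtained is a finite version of the Cantor measure with adjacent point masses in \cite[\S10]{LSU}.

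\subsection{Construction of the Pair for $s<d$}

Let $M$ be a large multiple of $4$, to be chosen in terms of $s$ and $d$. Put
\[
J\equiv M^d,\qquad\theta\equiv(2/J)^{1/s}.
\]
Since $s<d$, we have $M\theta\to0$ as $M\to\infty$. We require at once that $2\sqrt d\,M\theta\le1$. For an integer $u\ge1$ let
\[
p_\pm\equiv\frac12\mp\frac1{4u},\qquad q_\pm\equiv p_\pm\frac{(u\pm1)^2}{u^2}.
\]
Direct calculation shows that $p_++p_-=q_++q_-=1$, and
\begin{equation}\label{e.bias}
q_+p_--q_-p_+=q_+-p_+=\frac{4u^2-1}{4u^3}\in\Bigl[\frac3{4u},\frac1u\Bigr].
\end{equation}

Fix a large integer $N$. We build a tree of cubes with sides parallel to the axes. Each cube $Q$ has a mass $\sigma(Q)$ and an integer $u(Q)\ge0$, and these determine
\begin{equation}\label{e.state}
\omega(Q)\equiv u(Q)^2\sigma(Q),\qquad\ell(Q)^s\equiv u(Q)\sigma(Q)=\sqrt{\sigma(Q)\omega(Q)},
\end{equation}
where $\ell(Q)$ is the side length. The root is the unit cube, with $\sigma=u=1$. There are three rules.

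\begin{itemize}
\item If $Q$ has depth less than $N$ and $u=u(Q)\ge1$, divide it into $J$ equal subcubes, and place a child $P$ concentrically in each. The child has \emph{type} $+$ if it lies in the half of $Q$ with larger first coordinate, and type $-$ otherwise. A child of type $\pm$ has $u(P)=u\pm1$ and $\sigma(P)=p_P\sigma(Q)$, where $p_P\equiv2p_\pm/J$. Then $\omega(P)=q_P\omega(Q)$, where $q_P\equiv2q_\pm/J$.
\item If $u(Q)=0$, then $Q$ is a point. It is a leaf, and an atom of $\sigma$.
\item If $Q$ has depth $N$ and $u(Q)\ge1$, it has four leaves, spaced $\ell(Q)/4$ apart on a segment in $Q$. Two are atoms of $\sigma$, of mass $\sigma(Q)/2$, and two are atoms of $\omega$, of mass $\omega(Q)/2$.
\end{itemize}

Both masses are additive, so this defines probability measures $\sigma$ and $\omega$, with at most $4J^N$ atoms in all. In the first rule $\ell(P)^s=\sqrt{p_Pq_P}\,\ell(Q)^s$, so $\ell(P)\le\theta\ell(Q)$. The distance between two children is thus at least half the distance between their centers, and in particular at least $\ell(Q)/(2M)$. It follows that the pair is $\kappa$-admissible with $\kappa=1/(4M)$.

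Choose a leaf at random according to $\sigma$, and let $u_k$ be the value of $u$ at its ancestor of depth $k$, with $u_k=0$ once a leaf with $u=0$ has been reached. Then $Z_k=u_k^2$ is a martingale with $Z_0=1$. Its increment from a state $u\ge1$ has variance $4u^2-1$, so $\E Z_k^2\le1+4k$. By Cauchy--Schwarz, $\mathbb P(u_k>0)\ge(1+4k)^{-1}$. Hence
\begin{equation}\label{e.S}
S\equiv\sum_{k<N}\mathbb P(u_k>0)\qquad\text{satisfies}\qquad\max\{1,\tfrac14\log N\}\le S\le N .
\end{equation}
The number $S$ is the sum of $\sigma(Q)$ over the cubes to which the first rule applies. By the chain rule for entropy, the entropy of $\sigma$ satisfies
\begin{equation}\label{e.H}
H\le S\log J+\log2 .
\end{equation}

\subsection{The Testing Estimate}

\begin{proposition}\label{p.drift}
If $M$ is large enough in terms of $s$ and $d$, then $\|R_s\sigma\|_{L^2(\omega)}\gtrsim S$ for all large $N$.
\end{proposition}

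\begin{proof}
For measures with disjoint supports, define the antisymmetric form
\[
[\alpha,\beta]\equiv\iint\frac{x_1-y_1}{|x-y|^{s+1}}\,d\alpha(x)\,d\beta(y).
\]
As $\omega$ is a probability measure, it suffices to show that $[\omega,\sigma]\gtrsim S$. The constants $c_1,C_1,C_2$ below depend on $s$ and $d$, but not on $M$ or $N$. Let $\sigma_Q,\omega_Q$ be the normalized restrictions of the weights to $Q$, with $\omega_Q\equiv\sigma_Q$ if $u(Q)=0$.

We first compare $\sigma_Q$ and $\omega_Q$. Let $W(Q)$ be the supremum of $|\int\varphi\,d(\omega_Q-\sigma_Q)|$ over the $1$-Lipschitz functions $\varphi$ on $Q$. We claim that if $Q$ has depth $k$ and $u=u(Q)\ge1$, then
\begin{equation}\label{e.W}
W(Q)\le\sqrt d\,\ell(Q)\bigl(2/u+2^{k-N}\bigr).
\end{equation}
For $k=N$ this is trivial. For $k<N$, sum over the children to write
\[
\omega_Q-\sigma_Q=\sum_P(q_P-p_P)\sigma_P+\sum_Pq_P(\omega_P-\sigma_P).
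\]
By \eqref{e.bias}, the first sum is a difference of two positive measures of equal mass at most $1/u$. In the second sum, either $W(P)=0$ or $u(P)\ge u/2$. So by downward induction on $k$,
\begin{equation}\label{e.WP}
\max_PW(P)\le\sqrt d\,\theta\ell(Q)\bigl(4/u+2^{k+1-N}\bigr).
\end{equation}
Since $\theta\le\frac14$, this proves \eqref{e.W}.

Write $[\omega,\sigma]=\sum_QI_Q$, where $I_Q$ collects the pairs of atoms whose lowest common ancestor is $Q$. If $Q$ has depth $N$, then $|I_Q|\le4^s\ell(Q)^s$. If $Q$ has depth $k<N$, then with $\ell=\ell(Q)$ and $u=u(Q)$, \eqref{e.state} gives
\[
\frac{I_Q}{\ell^{2s}}=\sum_{P\ne P'}q_Pp_{P'}[\sigma_P,\sigma_{P'}]+\sum_{P\ne P'}q_Pp_{P'}[\omega_P-\sigma_P,\sigma_{P'}]\equiv X+Y .
\]

In $X$, the pairs of equal type cancel by antisymmetry. What remains is $q_+p_--q_-p_+$ times the average of $[\sigma_P,\sigma_{P'}]$, over $P$ of type $+$ and $P'$ of type $-$. Each of these terms is positive. For a quarter of them, $x_1-y_1\ge\ell/2$ throughout the integral. By \eqref{e.bias},
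\[
X\ge c_1\ell^{-s}/u .
\]

For $Y$, we use that the kernel is Lipschitz in $x\in P$, with constant $\lesssim\dist(P,P')^{-s-1}$, when $y\in P'$. The centers of the children lie on a grid of spacing $\ell/M$, and $s<d$. Hence
\[
\sum_{P'\ne P}\frac{p_{P'}}{\dist(P,P')^{s+1}}\le\frac{2M}\ell\cdot\frac2J\sum_{P'\ne P}\frac1{\dist(P,P')^s}\le\frac{C_1M}{\ell^{s+1}} .
\]
Combined with \eqref{e.WP}, this gives
\[
|Y|\le C_2\,M\theta\,\ell^{-s}\bigl(1/u+2^{k-N}\bigr).
\]

Now fix $M$ so that $C_2M\theta\le c_1/2$. Since $\ell^s/u=\sigma(Q)$, we obtain
\[
I_Q\ge\tfrac12c_1\bigl(\sigma(Q)-2^{k-N}\ell(Q)^s\bigr).
\]
At each fixed depth, $\sum\ell(Q)^s=\sum\sqrt{\sigma(Q)\omega(Q)}\le1$. Therefore
\[
[\omega,\sigma]\ge\tfrac12c_1(S-1)-4^s,
\]
which is $\gtrsim S$ for large $N$, by \eqref{e.S}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{t.main} for $s<d$]
Apply Lemma \ref{l.repeat} to the pair just constructed, with $D=\lceil N/S\rceil\le2N/S$. By \eqref{e.H}, $DH\lesssim N$. So the resulting pair has at most $e^{CN}$ atoms, where $C=C(s,d)$. It has $\A\lesssim1$ by Lemma \ref{l.adm}. By Proposition \ref{p.drift} and \eqref{e.S}, it satisfies
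\[
\mathcal N^2\ge\|R_s\sigma\|^2_{L^2(\omega)}\gtrsim DS^2\ge NS\gtrsim N\log N .
\]
For large $n$ take $N=\lfloor C^{-1}\log n\rfloor$. For bounded $n$, a pair of point masses suffices.
\end{proof}

\begin{remark}
For $\sigma=\omega$, the left side of \eqref{e.carl} is the dyadic Wolff energy, and a Carleson bound for it implies that $R_s$ is bounded \cite{ENV}. The examples show that the two weight analog is false for $s<d$. In every grid they satisfy \eqref{e.carl} and its dual with constant $O(\log n)$, while $\mathcal N^2/\log n\to\infty$.
\end{remark}

\end{document}
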